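\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shV}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shEnd}{\mathcal{E}nd}
\newcommand{\shHom}{\mathcal{H}om}
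\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Rig}{\operatorname{Rig}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\lto}{\longrightarrow}

\begin{document}

\title{A reciprocity law for Frobenius periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rigid stable bundle $\shE$ of rank $r$ with vanishing discriminant on a smooth complex projective variety satisfies $F^*(\shE)\cong \shE\otimes(\det\shE)^{(p-1)/r}$ modulo almost all primes $p$ which split completely in a certain number field. Rigidity relative to a finite group of automorphisms suffices. For these bundles, in every rank and dimension, this answers Miyaoka's question on strongly semistable reduction. The splitting condition cannot in general be replaced by an equivalent congruence condition.
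\end{abstract}

\maketitle

\section{Introduction}

Let $\shE$ be a vector bundle on a smooth projective variety of characteristic $p>0$, and let $F$ be the absolute Frobenius morphism. The bundle is \emph{strongly semistable} if all pull-backs $F^{e*}(\shE)$ are semistable, and \emph{Frobenius periodic} if $F^{t*}(\shE)\cong\shE$ for some $t\geq 1$. A periodic bundle is strongly semistable, and it becomes trivial on a finite \'etale cover by the theorem of H.~Lange and U.~Stuhler \cite[Satz 1.4]{LS}.

Y.~Miyaoka \cite[Problem 5.4]{Miyaoka} asked whether a semistable bundle on a curve in characteristic $0$ has strongly semistable reduction for a dense set of primes. The question makes sense in every dimension, and it is open. One cannot hope for almost all primes, as H.~Brenner showed in \cite{BrennerMiyaoka}. In dimension at least two, work of N.~Shepherd-Barron \cite{SB} and A.~Langer \cite{Langer} locates the difficulty. If a stable sheaf has rank at most three or has a stable symmetric square, then almost all of its reductions are strongly stable, unless it is projectively flat.

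For projectively flat bundles, positive answers have come from special geometric constructions. H.~Brenner and A.~Kaid \cite{BK} proved that the restriction of $\Omega_{\PP^2}$ to the Fermat curve of degree $d\geq2$ is periodic up to a twist when $p\equiv-1 \bmod 2d$; see also \cite{Brinkmann}. M.~Sheng, J.~Zhang and K.~Zuo \cite{SZZ} treated the natural unitary bundles on quaternionic Shimura curves.

In this note we show that no construction is needed: rigidity alone forces periodicity. Let $\shE$ be a stable projectively flat bundle of rank $r$ which is rigid, possibly only as an equivariant bundle for a finite group. Then there is a number field $K$ such that
$$F^*(\shE)\cong\shE\otimes(\det\shE)^{\frac{p-1}{r}}$$
modulo almost all primes $p$ which split completely in $K$ (Theorem \ref{main}). These primes have positive density. Behind this lies a reciprocity law (Theorem \ref{reciprocity}). The Frobenius permutes the finitely many rigid flat bundles of a given rank and determinant order, and the lengths of its cycles are the residue degrees of $p$ in the trace fields of the rigid representations of the fundamental group.

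Together with Langer's theorem, this settles Miyaoka's question for all the sheaves considered by him when the fundamental group has property (T). We also obtain a $p$-curvature criterion for unitarity and exact Hilbert-Kunz functions. We do not settle Miyaoka's question for bundles which deform; see Remark \ref{limits}.

Our main tools are the Higgs-de Rham flows of G.~Lan, M.~Sheng and K.~Zuo \cite{LSZ} and the theorem of H.~Esnault and M.~Groechenig \cite{EG20} that rigid connections lie in periodic flows. It is also shown in \cite[Section 5]{EG20} that the resulting $p$-adic representations are rigid, which we derive again in the form we need. A periodic flow may pass through non-zero Higgs fields, so its existence does not give strong semistability. What we add is the determination of the periods, which rules this out at split primes. For the \emph{privileged} local systems, which are singled out by their local monodromies and the dimension of a tangent space, Esnault and Groechenig \cite{EG26} have identified the crystalline Frobenius with the Galois action on the cyclotomic coefficients. Theorem \ref{reciprocity} is a weaker form of this principle which holds for all rigid local systems. The study of Hodge filtrations through Frobenius and $p$-curvature goes back to N.~Katz \cite{Katz72}.

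\section{A lemma on rigid local systems}

Throughout, $X$ is a smooth connected projective variety over $\CC$ and $\pi$ is its topological fundamental group. We use the same letter for a representation of $\pi$ and for its local system. A \emph{flat bundle} is a vector bundle with an integrable connection.

Let $\rho:\pi\to GL_r(k)$ be absolutely irreducible with determinant of finite order, where $k$ is a field of characteristic $0$. It is called \emph{rigid} if it is an isolated point of the moduli scheme of irreducible representations with the same determinant. The point may be non-reduced. A flat bundle on $X$ is rigid if its monodromy is.

Let $\ad\rho$ be the local system of trace free endomorphisms. By the theorem of Goldman-Millson and Simpson (\cite{GM}, \cite[Section 2]{Simpson}), the moduli scheme is formally isomorphic at $\rho$ to the quadratic cone given by the bracket $H^1(X,\ad\rho)\to H^2(X,\ad\rho)$. Therefore
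\begin{equation}\label{cone}
\rho \text{ is rigid}\quad\Longleftrightarrow\quad [u,u]\neq0 \text{ for all } 0\neq u\in H^1(X,\ad\rho)\otimes_k\overline{k}.
\end{equation}
The cited theorem is stated for $k=\CC$. The general case follows, because $\rho$ is defined over a finitely generated field and neither condition changes under field extensions.

We also need some $p$-adic Hodge theory. Let $\QQ_p\subseteq\Lambda\subseteq L$ be finite unramified extensions, and let $\varphi$ be the Frobenius automorphism of $\Lambda$. Suppose that $X$ is obtained from a variety $X_L$ over $L$ by an isomorphism $\overline{L}\cong\CC$. An \'etale $\Lambda$-local system $\LL$ on $X_L$ then restricts to a representation $\rho_\LL$ of $\pi$.

If $\LL$ is de Rham, it has an associated flat bundle $D_{\dR}(\LL)$ on $X_L$ with an action of $\Lambda$. Let $D(\LL)$ be the summand on which $\Lambda$ acts through its inclusion in $L$. With $\LL^\varphi:=\LL\otimes_{\Lambda,\varphi}\Lambda$, the summand on which every $a\in\Lambda$ acts as $\varphi(a)$ is $D(\LL^\varphi)$. We use the following two facts (see \cite[Theorems 3.8 and 3.9]{LZ} and \cite[Theorem 8.4]{Scholze}).
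\begin{itemize}
\item[(a)] Subquotients, duals and tensor products of de Rham local systems are de Rham. On these, $D$ is an exact tensor functor which preserves the rank.
\item[(b)] There are functorial isomorphisms
$$H^i(X,\rho_\LL)\otimes_\Lambda B_{\dR}\cong H^i_{\dR}(X_L,D(\LL))\otimes_L B_{\dR},$$
where $B_{\dR}$ is Fontaine's period field.
\end{itemize}
The isomorphisms in (b) respect cup products, since both sides are compared multiplicatively with the de Rham complex with coefficients in the period sheaf of rings $\O\mathbb{B}_{\dR}$.

\begin{lemma}\label{transfer}
Let $\LL$ and $\LL'$ be de Rham $\Lambda$-local systems on $X_L$. Suppose that the flat bundles $\shV$ and $\shV'$ on $X$ induced by $D(\LL)$ and $D(\LL')$ are irreducible. Then the following hold.
\begin{enumerate}
\item The representation $\rho_\LL$ is absolutely irreducible.
\item We have $\rho_\LL\cong\rho_{\LL'}$ if and only if $\shV\cong\shV'$.
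\item If $\shV$ is rigid and $(\det\shV)^{\delta}$ is the trivial flat bundle, then $\rho_\LL$ is rigid and $(\det\rho_\LL)^\delta=1$.
\item For every $m$, the invariants of $\Sym^m\rho_\LL$ and the horizontal sections of $\Sym^m\shV$ form spaces of the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\pi$ is dense in the geometric fundamental group, which is normal in the \'etale fundamental group of $X_L$. Hence the sum of the simple subrepresentations of $\rho_\LL$ defines a non-zero local subsystem $\LL_0\subseteq\LL$ on $X_L$. By (a), $D(\LL_0)$ is a non-zero flat subbundle of $D(\LL)$. It is therefore all of $D(\LL)$, and $\LL_0=\LL$. So $\rho_\LL$ is semisimple. By (b), applied to $\LL^\vee\otimes\LL$ in degree $0$, its only endomorphisms are the scalars. This proves (1).

Applying (b) in degree $0$ to $\LL^\vee\otimes\LL'$, to $\Sym^m\LL$ and to $(\det\LL)^\delta$ gives (2), (4) and the statement on the determinant. Finally, (b) identifies the quadratic maps $u\mapsto[u,u]$ for $\rho_\LL$ and for the monodromy of $\shV$ over a common extension field. So the rigidity in (3) follows from \eqref{cone}.
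\end{proof}

\section{Frobenius periodicity at split primes}

To reduce our data modulo $p$ we choose a \emph{model}. This means that we define $X$ and the finitely many bundles and maps under consideration over $S=\Spec A$, where $A\subset\CC$ is a finitely generated smooth $\ZZ$-algebra, so that $X$ extends to a smooth projective $S$-scheme. The fiber over a closed point $s$ is denoted by a subscript $s$. A statement holds for \emph{almost all} $s$ if it holds after $S$ is replaced by a non-empty open subset. The closed points whose characteristic lies in a given infinite set of primes are dense in $S$.

Fix integers $r,\delta\geq1$. The rigid representations of $\pi$ of rank $r$ with $\det^\delta=1$ are the isolated points of a $\QQ$-scheme of finite type. With the reduced structure they form a finite scheme
$$\Rig=\Spec(K_1\times\cdots\times K_c).$$
Here $K_1,\ldots,K_c$ are the fields generated by the traces, one for each Galois orbit. Let $K$ be the compositum of their Galois closures. Put $N=\sum_j[K_j:\QQ]$, and let $\shV_1,\ldots,\shV_N$ be the flat bundles which correspond to the points of $\Rig(\CC)$.

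By \cite[Section 4]{Simpson}, every $\shV_i$ underlies a complex variation of Hodge structure. We number its Hodge filtration so that the non-zero graded pieces have indices $0,\ldots,w_i$, where $w_i<r$. The graded object $\Gr\shV_i$ is a stable Higgs bundle of degree $0$, and there are two cases.
\begin{itemize}
\item If $\shV_i$ is unitary, then $w_i=0$ and the Higgs field vanishes.
\item Otherwise $w_i>0$. The last step of the filtration is then a proper quotient of the stable Higgs bundle $\Gr\shV_i$ and has positive degree. So the vector bundle underlying $\shV_i$ is not semistable.
\end{itemize}

Let $C^{-1}$ be the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, normalized as in \cite{LSZ} so that it acts on a fixed variety. It depends on a lifting of the variety modulo $p^2$, and it takes nilpotent Higgs bundles of rank less than $p$ to flat bundles. The $p$-curvature of $C^{-1}(\shE,\theta)$ vanishes if and only if $\theta=0$, and
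\begin{equation}\label{cartier}
C^{-1}(\shE,0)=(F^*(\shE),\nabla_{\rm can}).
\end{equation}
A \emph{Higgs-de Rham flow} is a sequence obtained by applying $\Gr$ and $C^{-1}$ alternately. We refer to \cite{LSZ} for its version over the Witt vectors. The following is the result of Esnault and Groechenig on which we rely.

\begin{theorem}[{\cite[Sections 4 and 5]{EG20}; see also \cite{EG25}}]\label{flow}
There is a model with the following properties. For every closed point $s$ the Higgs bundles $\Gr\shV_{i,s}$ are stable and pairwise non-isomorphic. For every lifting $A\to W=W(\kappa(s))$ of $s$ there is a permutation $\sigma$ of $\{1,\ldots,N\}$ such that
$$C^{-1}(\Gr\shV_{i,s})\cong\shV_{\sigma(i),s}.$$
Moreover, the $p$-adic completions of $\shV_{i,W},\shV_{\sigma(i),W},\shV_{\sigma^2(i),W},\ldots$ are the flat terms of a periodic Higgs-de Rham flow over $W$.
\end{theorem}

We work with such a model, and we invert the primes $p\leq r+1$. For every $s$ we fix an \emph{injective} lifting $A\to W$ and write $\sigma_s$ for the permutation. Such a lifting exists. Indeed, the countable ring $A$ embeds into its completion $W[[t_1,\ldots,t_m]]$ at $s$, and a non-zero power series has a nowhere dense zero set in $(pW)^m$, so Baire's theorem applies.

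\begin{theorem}\label{reciprocity}
Let $s$ be a closed point of characteristic $p$. Then $p$ is unramified in $K$, and there is a bijection
$$\{1,\ldots,N\}\lto\Rig(\overline{\QQ}_p),\qquad i\longmapsto\rho_i,$$
which transforms $\sigma_s$ into the action of the Frobenius automorphism on the coefficients. In particular, the cycle lengths of $\sigma_s$ are the residue degrees of the primes above $p$ in $K_1,\ldots,K_c$, and $\sigma_s$ is the identity if and only if $p$ splits completely in $K$.

For every $m$, the dimension of the invariants of $\Sym^m\rho_i$ equals that of the horizontal sections of $\Sym^m\shV_i$.
\end{theorem}

\begin{proof}
We construct $\rho_i$ from the flow, compute its Frobenius conjugate, and then count.

\smallskip
\noindent\underline{Step 1.} We attach a $p$-adic local system to every index $i$.

\smallskip
Let $f$ be a common multiple of the periods of the $N$ flows, and let $k$ be a finite field containing $\kappa(s)$ and $\FF_{p^f}$. Put $\Lambda=W(\FF_{p^f})[1/p]$ and $L=W(k)[1/p]$. Since $A\to L$ is injective, the inclusion $A\subset\CC$ extends to an isomorphism $\overline{L}\cong\CC$. So we are in the situation of Section 2.

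By the correspondence between periodic flows and Fontaine-Laffaille modules (\cite{LSZ}; see \cite{SYZ} for finite residue fields), the $p$-adic completion of
$$\shM_i=\bigoplus_{j=0}^{f-1}\shV_{\sigma_s^j(i),W(k)}$$
is a Fontaine-Laffaille module whose Frobenius maps the $j$th summand to the next one, cyclically. As this Frobenius is semilinear, we get an action of $W(\FF_{p^f})$ by endomorphisms of the module if we let $a$ act on the $j$th summand as $\varphi^j(a)$.

The weights lie between $0$ and $r-1\leq p-2$. Hence Faltings' functor \cite[Theorem 2.6*]{Faltings}, in its covariant form, attaches to $\shM_i$ a $\Lambda$-local system $\LL_i$ on $X_L$. This local system is crystalline, and so de Rham, with $D_{\dR}(\LL_i)=\shM_i\otimes L$ as flat bundles with $\Lambda$-action (\cite{Faltings}, \cite[Section 3]{TT}). We put $\rho_i:=\rho_{\LL_i}$.

\smallskip
\noindent\underline{Step 2.} We show that $\varphi\circ\rho_i\cong\rho_{\sigma_s(i)}$.

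\smallskip
The description of the action of $\Lambda$ gives
$$D(\LL_i)=\shV_{i,L}\qquad\text{and}\qquad D(\LL_i^\varphi)=\shV_{\sigma_s(i),L}=D(\LL_{\sigma_s(i)}).$$
The claim follows from Lemma \ref{transfer}(2).

\smallskip
\noindent\underline{Step 3.} We show that $i\mapsto\rho_i$ is a bijection.

\smallskip
By parts (1) and (3) of Lemma \ref{transfer}, every $\rho_i$ defines a point of $\Rig(\Lambda)$. By part (2), these $N$ points are distinct. Since $\Rig$ has degree $N$, they exhaust $\Rig(\overline{\QQ}_p)$. Thus every $p$-adic embedding of every $K_j$ takes values in the unramified field $\Lambda$, and $p$ is unramified in $K$. The orbits of $\varphi$ on these embeddings correspond to the primes above $p$, and their lengths are the residue degrees. The last assertion of the theorem is Lemma \ref{transfer}(4).
\end{proof}

\begin{corollary}\label{flatcase}
Suppose that $\shV_i=(\shE,\nabla)$ is unitary, and let $s$ be a closed point of characteristic $p$.
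\begin{enumerate}
\item If $p$ splits completely in $K$, then $(F^*(\shE_s),\nabla_{\rm can})\cong(\shE_s,\nabla)$.
\item For arbitrary $p$, either $F^{e*}(\shE_s)$ is not semistable for some $e<N$, or $\shE_s$ is Frobenius periodic. In the second case the minimal period is the residue degree of a prime above $p$ in one of the fields $K_j$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Gr\shV_i=(\shE,0)$, so $(F^*(\shE_s),\nabla_{\rm can})\cong\shV_{\sigma_s(i),s}$ by \eqref{cartier}. This gives (1). We can repeat the argument as long as the cycle of $i$ runs through unitary bundles. The first non-unitary member is a Frobenius pull-back of $\shE_s$ which is not semistable. If there is none, then the pull-backs run through the whole cycle, and its members are pairwise non-isomorphic vector bundles by Theorem \ref{flow}.
\end{proof}

By \cite{EG20}, a rigid connection whose $p$-curvature vanishes for almost all $p$ is unitary. At split primes a single closed point suffices, and the converse holds as well.

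\begin{corollary}\label{pcurvature}
Let $s$ be a closed point whose characteristic splits completely in $K$. Then $\shV_{i,s}$ has vanishing $p$-curvature if and only if $\shV_i$ is unitary.
\end{corollary}

\begin{proof}
We have $\shV_{i,s}\cong C^{-1}(\Gr\shV_{i,s})$. As $\Gr\shV_{i,s}$ is stable, its Higgs field vanishes if and only if $w_i=0$.
\end{proof}

We now allow an arbitrary determinant and a group action. Let $G$ be a finite group acting on $X$. Let $\Gamma$ be the orbifold fundamental group, which consists of the elements of $G$ together with their lifts to the universal cover. It is an extension of $G$ by $\pi$.

\begin{definition}\label{rigidbundle}
A $G$-linearized vector bundle $\shE$ of rank $r$ on $X$ is a \emph{rigid projectively flat bundle} if $\PP(\shE)$, with its $G$-action, is defined by an irreducible representation $\overline\rho:\Gamma\to PU(r)$, and every representation $\Gamma\to PGL_r(\CC)$ close to $\overline\rho$ is conjugate to it.
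\end{definition}

\begin{remark}\label{criterion}
Here is a sufficient algebraic condition. Let $H$ be a $G$-invariant ample class. Suppose that $\shE$ is stable with respect to $G$-invariant subsheaves, that its discriminant satisfies $\Delta(\shE)H^{\dim X-2}=0$ (this is no condition on a curve), and that
$$H^1(X,\shEnd^0(\shE))^G=0,$$
where $\shEnd^0$ denotes the trace free part. By the theorems of Narasimhan-Seshadri and Donaldson-Uhlenbeck-Yau \cite{UY}, the first two conditions provide an irreducible $\overline\rho:\Gamma\to PU(r)$. By the Hodge decomposition, $H^1(\Gamma,\ad\overline\rho)$ is the sum of $H^1(X,\shEnd^0(\shE))^G$ and its complex conjugate. So it vanishes, and $\overline\rho$ is rigid.
\end{remark}

\begin{theorem}\label{main}
Let $\shE$ be a rigid projectively flat bundle of rank $r$ on $X$, with respect to some finite group $G$. Then there is a number field $K$, containing the $r$th roots of unity, with the following property. For almost all closed points $s$ whose characteristic $p$ splits completely in $K$, the bundle $\shE_s$ is strongly semistable and
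$$F^*(\shE_s)\cong\shE_s\otimes(\det\shE_s)^{\frac{p-1}{r}}.$$
\end{theorem}

\begin{proof}
The bundle $\shE$ is semistable, and so are almost all of its reductions. Hence it is enough to find the isomorphism. Its existence is preserved if we pull $\shE$ back along a morphism or tensor it with a line bundle. It can be checked after a finite extension of the residue field, so we are free to enlarge the model.

\smallskip
\noindent\underline{Step 1.} We reduce to the case where $G$ is trivial and $\dim X\geq2$.

\smallskip
By \cite{Serre} there is a simply connected smooth projective surface $Y$ on which $G$ acts freely. The smooth projective variety $X_1=(X\times Y)/G$ has fundamental group $\Gamma$. The pull-back of $\shE$ to $X\times Y$ descends to a bundle $\shE_1$ on $X_1$ whose projectivization is defined by $\overline\rho$. We recover $\shE$ by pulling $\shE_1$ back to $X\times\{y\}$. So we may replace $(X,\shE)$ by $(X_1,\shE_1)$.

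\smallskip
\noindent\underline{Step 2.} We extract an $r$th root of the determinant without losing rigidity.

\smallskip
After a twist we may assume that $\det\shE=\O_X(1)$ for an embedding $X\subseteq\PP^n$. Let $\nu:\PP^n\to\PP^n$ raise general coordinates to the $r$th power. Then $X'=\nu^{-1}(X)$ is smooth, and the finite flat map $h:X'\to X$ satisfies $h^*\O_X(1)=\O_{X'}(r)$. Since $\dim X\geq2$, the connectedness theorem \cite[Theorem 9.2]{FL} applies to the finite map $X\times\PP^n\to\PP^n\times\PP^n$ given by the inclusion and $\nu$. It shows that $X'$ is connected and gives an exact sequence
$$\pi_2(X\times\PP^n)\lto\ZZ\lto\pi_1(X')\lto\pi_1(X)\lto1 .$$
The image of $\pi_2(\PP^n)$ in $\ZZ$ is $r\ZZ$. So the kernel $Z$ of the surjection $\pi_1(X')\to\pi_1(X)$ is finite.

The bundle $\shE'=h^*(\shE)\otimes\O_{X'}(-1)$ has trivial determinant. Therefore the flat connection on $\PP(\shE')$ lifts to $\shE'$, and we get an irreducible representation $\rho':\pi_1(X')\to SU(r)$ which lifts $\overline\rho$. It sends $Z$ to scalars. Representations of a finite group do not deform, so $Z$ acts by the same scalars in every nearby representation $\pi_1(X')\to SL_r(\CC)$. Such a representation induces a deformation of $\overline\rho$, which is conjugate to $\overline\rho$. Hence it is conjugate to the twist of $\rho'$ by one of the finitely many characters with values in $\mu_r$. This shows that $\rho'$ is rigid.

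\smallskip
\noindent\underline{Step 3.} We obtain the periodicity on $X'$ and descend it to $X$.

\smallskip
Let $K$ be the field attached to $X'$, $r$ and $\delta=1$, with the $r$th roots of unity adjoined. Suppose that $p$ splits completely in $K$, so that $r$ divides $p-1$. Corollary \ref{flatcase} gives $F^*(\shE'_s)\cong\shE'_s$. If we put $\shA=F^*(\shE_s)$ and $\shB=\shE_s(\frac{p-1}{r})$, this reads
$$h^*(\shA)\cong\shE'_s\otimes\O_{X'_s}(p)\cong h^*(\shB).$$
The bundle in the middle is semistable for almost all $s$. Hence $\shA$ and $\shB$ are semistable of the same slope with respect to $\O_{X_s}(1)$. By the monomial description of $\nu$, the sheaf $h_*\O_{X'_s}$ is the direct sum of $\O_{X_s}$ and of line bundles $\O_{X_s}(-j)$ with $j>0$. Since $\Hom(\shA,\shB(-j))=0$ for $j>0$, we get
$$\Hom(h^*(\shA),h^*(\shB))=\Hom(\shA,\shB).$$
So the isomorphism on $X'_s$ is the pull-back of a map $\shA\to\shB$, which is an isomorphism by faithful flatness.
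\end{proof}

The next corollary applies, for instance, when $\pi$ has Kazhdan's property (T).

\begin{corollary}\label{miyaoka}
Let $(X,H)$ be a polarized smooth complex projective variety of dimension at least two. Assume that $H^1(\pi,u)=0$ for every finite-dimensional unitary representation $u$. Let $\shE$ be a reflexive sheaf which satisfies one of the following conditions.
\begin{enumerate}
\item $\shE$ is semistable and $\Delta(\shE)H^{\dim X-2}=0$.
\item $\shE$ is stable, and either its rank is at most three or $(\Sym^2\shE)^{\vee\vee}$ is stable.
\end{enumerate}
Then there is a set of primes of positive density such that $\shE_s$ is strongly semistable for almost all closed points $s$ with characteristic in this set.
\end{corollary}

\begin{proof}
The assumption, applied to $\ad\overline\rho$, shows that every irreducible $\overline\rho:\pi\to PU(r)$ is rigid. In case (1), the sheaf $\shE$ is an iterated extension of bundles of the same slope whose projectivizations are defined by such representations \cite[Chapter IV, Theorem 4.1]{Nakayama}. We apply Theorem \ref{main} to each of them. The primes which split completely in all the resulting fields have positive density by Chebotarev's theorem.

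In case (2) we may assume that the rank is at least two. The main theorem of \cite{Langer} says that either almost all reductions of $\shE$ are strongly stable, or $\shE$ is a vector bundle whose projectivization is defined by an irreducible $\overline\rho:\pi\to PU(r)$. In the second situation Theorem \ref{main} applies.
\end{proof}

\section{Hilbert-Kunz functions at split primes}

Let $R$ be a normal standard-graded $\CC$-domain of dimension two, and let $d$ be the degree of the curve $C=\Proj R$. Let $I=(f_1,\ldots,f_n)$ be an $R_+$-primary ideal with homogeneous generators of degrees $d_1,\ldots,d_n$. The syzygy bundle $\shS=\Syz(f_1,\ldots,f_n)$ is the kernel of the map $\bigoplus_i\O_C(-d_i)\to\O_C$. In characteristic $p$ its Frobenius pull-backs control the colengths of the ideals $I^{[q]}=(f_1^q,\ldots,f_n^q)$, where $q=p^e$; see \cite{BrennerHK}. Strong semistability determines the leading term of this Hilbert-Kunz function. As in \cite[Corollary 4.1]{BK}, periodicity determines the whole function.

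\begin{corollary}\label{hk}
Suppose that $\shS\cong g^*(\shE)\otimes\shL$, where $g:C\to X$ is a morphism, $\shE$ is a rigid projectively flat bundle and $\shL$ is a line bundle. Let $K$ be as in Theorem \ref{main}. Then for almost all $s$ whose characteristic $p$ splits completely in $K$, and for all $q=p^e$, we have
$$\length(R_s/I_s^{[q]})=\frac d2\left(\frac{(\sum_i d_i)^2}{n-1}-\sum_i d_i^2\right)(q^2-1)+\length(R/I).$$
\end{corollary}

\begin{proof}
We may assume that $R_s$ is normal and that $R_s/I_s$ has the same length as $R/I$. Put $\mu=(\sum_i d_i)/(n-1)$. Theorem \ref{main} gives $F^*(\shS_s)\cong\shS_s(-(p-1)\mu)$, and hence $F^{e*}(\shS_s)\cong\shS_s(-(q-1)\mu)$. By normality there is an exact sequence of graded modules
$$0\lto\Gamma_*(\shS_s)(-(q-1)\mu)\lto\bigoplus_i R_s(-qd_i)\lto R_s\lto R_s/I_s^{[q]}\lto0.$$
Let $P(t)$ and $P_q(t)$ be the Hilbert series of $R_s$ and of $R_s/I_s^{[q]}$. Comparing the sequences for $q$ and for $1$ yields
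$$P_q(t)-t^{(q-1)\mu}P_1(t)=P(t)\Bigl(1-\sum_i t^{qd_i}-t^{(q-1)\mu}\bigl(1-\sum_i t^{d_i}\bigr)\Bigr).$$
We substitute $t=\exp(x)$. Then $P(t)=d\,x^{-2}+O(x^{-1})$. The constant and the linear term of the second factor vanish, and this factor equals
$$\tfrac12(q^2-1)\Bigl((n-1)\mu^2-\sum_i d_i^2\Bigr)x^2+O(x^3).$$
The formula follows by letting $x$ tend to $0$.
\end{proof}

\section{Examples with and without a congruence condition}

In this section we make the splitting condition explicit in two cases. For equivariant bundles on curves there is an elementary argument which needs no lower bound for $p$. It adapts the Euler characteristic argument of Katz \cite[Theorem 1.1.2]{Katz96}.

\begin{proposition}\label{curves}
Let $C$ be a smooth projective curve over an algebraically closed field of characteristic $p$, with a faithful action of a group $G$ of order prime to $p$. Let $\shE$ be a $G$-linearized bundle of degree $0$ which is stable with respect to invariant subsheaves and satisfies $H^1(C,\shEnd(\shE))^G=0$. Suppose that for every $x\in C$ the multiset of characters of the stabilizer of $x$ on the fiber of $\shE$ is preserved by taking $p$th powers. Then $F^*(\shE)\cong\shE$ equivariantly.
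\end{proposition}

\begin{proof}
The obstruction to an invariant connection on $\shE$ lies in the space $H^1(C,\shEnd(\shE)\otimes\Omega_C)^G$, which is dual to the line spanned by the identity. Its value on the identity is $\pm\deg\shE=0$. So $\shE$ has an invariant connection, and $F^*(\shE)$ has the canonical one. By stability and Cartier descent, in both bundles every invariant horizontal subbundle of intermediate rank has negative degree.

Put $\shH=\shHom(\shE,F^*(\shE))$, and write $\chi^G$ for the Euler characteristic of invariant cohomology. The bundles $\shH$ and $\shH^\vee$ have the same degree and the same local characters as $\shEnd(\shE)$. By the Chevalley-Weil formula,
$$\chi^G(\shH)=\chi^G(\shH^\vee)=\chi^G(\shEnd(\shE))=1.$$
By Serre duality the de Rham complex of $\shH$ has $\chi^G=2$. Hence $H^0_{\dR}(\shH)^G$ or $H^2_{\dR}(\shH)^G$ is non-zero, and the latter is dual to $H^0_{\dR}(\shH^\vee)^G$. So there is a non-zero invariant horizontal map between $\shE$ and $F^*(\shE)$ in one direction. It is an isomorphism by the first paragraph.
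\end{proof}

\begin{example}\label{fermat}
We recover the periodicity of \cite{BK} and \cite{Brinkmann}. Let $d\geq2$, let $C$ be the Fermat curve $U^{2d}+V^{2d}=W^{2d}$ in a characteristic not dividing $2d$, and let $\shE=\Syz(U^2,V^2,W^2)(3)$. The group $G=\mu_{2d}^3/\mu_{2d}$ acts on $C$ with quotient $\PP^1$ and three branch points. The rational sections of $\shE$ are the triples
$$\Bigl(a\,\frac{VW}{U},\ b\,\frac{UW}{V},\ c\,\frac{UV}{W}\Bigr),\qquad a+b+c=0,$$
and we let $G$ act on the rational functions $a,b,c$. Near $U=0$, with $u=U/V$, a basis is given by $(a,b,c)=(u,-u,0)$ and $(0,u^{-1},-u^{-1})$. So over each branch point the local characters are $\zeta$ and $\zeta^{-1}$, where $\zeta$ has order $2d$. This gives $\chi^G(\shEnd(\shE))=4-3=1$.

An invariant line subbundle is given by coprime forms $a,b,c$ of some degree $m$ on $\PP^1$. Its degree is $2d(-2dm+\varepsilon_1+\varepsilon_2+\varepsilon_3)$. Here $\varepsilon_1=1$ if $a$ vanishes at $U=0$ and $\varepsilon_1=-1$ otherwise, and similarly for $b$ and $c$. This degree is negative for $m\geq1$. It is also negative for $m=0$, because at most one of the three constants vanishes. Thus $\shE$ is stable with respect to invariant subsheaves, and $H^1(C,\shEnd(\shE))^G=0$. Proposition \ref{curves} gives
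$$F^*(\shE)\cong\shE\qquad\text{for all } p\equiv\pm1\bmod 2d.$$
Among the primes not dividing $2d$, these are exactly the ones which split completely in $\QQ(\cos\frac{\pi}{d})$.
\end{example}

\begin{remark}
The example also provides the connection asked for in \cite[Remark 5.3]{BK}. The invariant connection on $\shE$ is unique, since $H^0(C,\shEnd(\shE)\otimes\Omega_C)^G=0$. In characteristic $0$ it is therefore defined over $\QQ$ and equal to the unitary connection. For almost all $p\equiv\pm1\bmod 2d$ it reduces to $\nabla_{\rm can}$, so its $p$-curvature vanishes.

The orbifold monodromy is generated by three elements of $SU(2)$ with trace $2\cos\frac\pi d$ and product $1$. Such a representation is integral, so it has finite image exactly when all its Galois conjugates are unitary. The conjugates have traces $2\cos\frac{k\pi}{d}$, where $0<k<d$ and $k$ is prime to $2d$. By the spherical triangle inequality they are unitary exactly when $3k<2d$. Taking $k=d-1$ for even $d$ and $k=d-2$ for odd $d$, we see that the monodromy is infinite if and only if $d\notin\{2,3,5\}$. So the value $d=5$ has to be excluded in that remark.
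\end{remark}

\begin{example}\label{shimura}
We now give a bundle whose periodicity is not governed by congruences. The construction is analogous to that of the bundles on Shimura curves in \cite{SZZ}, but the argument uses no family of abelian varieties.

Let $T$ be a totally real cubic field with Galois group $S_3$, and choose a quaternion algebra over $T$ which is split at exactly two real places. A torsion free arithmetic group $\pi$ of elements of norm one acts on the product of two upper half planes, and the quotient $X$ is a smooth projective surface. The three embeddings of $T$ give three adjoint representations $\pi\to SO_3(\CC)$, and exactly one of them is unitary. By the theorems of Margulis \cite[Chapters VII and IX]{Margulis}, they are rigid, and up to conjugation they are the only representations with Zariski dense image in $SO_3(\CC)$. So they form a subscheme $\Spec T\subseteq\Rig$ for $r=3$ and $\delta=1$.

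An irreducible representation in $SL_3$ has Zariski closure $SO_3$ if and only if $\Sym^2$ has a non-zero invariant and no $\Sym^m$ has two independent invariants. By the last assertion of Theorem \ref{reciprocity}, our three flat bundles correspond to the three $p$-adic embeddings of $T$. Hence $\sigma_s$ permutes them according to the decomposition of $p$ in $T$.

Let $\shE$ be the unitary one. If $p$ splits completely in $T$, then $F^*(\shE_s)\cong\shE_s$. If $p$ is inert, then $\sigma_s$ acts as a $3$-cycle, and $F^*(\shE_s)$ has a subbundle of positive degree. Both statements persist for the restriction of $\shE$ to a smooth ample curve, which is a stable bundle of rank three by the Lefschetz theorem. The $3$-cycles lie in the commutator subgroup of $S_3$. So, by Chebotarev's theorem, every arithmetic progression which contains infinitely many completely split primes also contains infinitely many inert primes.
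\end{example}

\begin{remark}\label{limits}
Two questions are left open. First, the proof of Theorem \ref{reciprocity} counts a finite set. It gives nothing for a bundle which moves in a family, such as a general stable bundle on a curve of genus at least two over a number field. For these, Miyaoka's question remains unanswered.

Second, we do not show that $\rho_i$ is a Galois conjugate of the complex monodromy of $\shV_i$, and we do not compare the bijections for different primes. The results above need only the cycle structure of $\sigma_s$. A comparison of this kind is the key step in the proof of the Grothendieck-Katz conjecture for privileged local systems in \cite{EG26}, and our theorem does not imply that conjecture for arbitrary rigid ones.
\end{remark}

\end{document}
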